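\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\vb}{\overline{\val}}
\newcommand{\red}{\operatorname{red}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\sub}{\operatorname{sub}}
\newcommand{\Aut}{\operatorname{Aut}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
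\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{IntroConjecture}[IntroTheorem]{Conjecture}
\numberwithin{equation}{section}

\title[Fourier coefficients of canonical measures]
{Fourier coefficients of canonical measures and the reduction of the geometric Bogomolov conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The geometric Bogomolov conjecture describes the subvarieties of an abelian variety over a function field on which small points are dense. Yamaki proved that it holds for an abelian variety if and only if it holds for the largest abelian subvariety with everywhere good reduction. His proof rests on a detailed study of canonical measures by means of semistable alterations, skeletons and Mumford models.

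We give a short proof, in every characteristic and over a base of any dimension, which uses none of these tools. If a subvariety has dense small points and generates the abelian variety, then the addition map forces all non-trivial Fourier coefficients of its tropicalized canonical measure to vanish. The theorem follows from this by counting dimensions.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Background and main results}\label{sec:background}

This paper gives a new proof of Yamaki's reduction theorem for the geometric Bogomolov conjecture. We first recall the conjecture and the place of that theorem in its history.

Let $k$ be an algebraically closed field of any characteristic. Let $K$ be the function field of a normal projective variety $\mathfrak{B}$ of positive dimension over $k$. Heights over $\Kb$ are taken with respect to a fixed ample line bundle on $\mathfrak{B}$. Consider an abelian variety $A$ over $\Kb$ and an even ample line bundle $L$ on $A$, with N\'eron--Tate height $\hat{h}_L$. A closed subvariety $X \subset A$ \emph{has dense small points} if
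\[
X(\epsilon;L) := \{ x \in X(\Kb) \mid \hat{h}_L(x) \leq \epsilon \}
\]
is Zariski dense in $X$ for every $\epsilon>0$. It is \emph{special} if
\begin{equation}\label{eq:special}
X = A' + \phi(Y_{\Kb}) + \tau ,
\end{equation}
where $A' \subset A$ is an abelian subvariety, $Y$ is a closed subvariety of an abelian variety $A_0$ over $k$, $\phi : (A_0)_{\Kb} \to A$ is a homomorphism, and $\tau$ is a torsion point.

\begin{IntroConjecture}[Geometric Bogomolov conjecture for $A$, \cite{yamaki13}]
Every closed subvariety of $A$ with dense small points is special.
\end{IntroConjecture}

The analogue over number fields is due to Ullmo \cite{ullmo} and Zhang \cite{zhang}, who used the equidistribution method of Szpiro--Ullmo--Zhang \cite{SUZ}. Gubler \cite{gubler07} adapted the method to abelian varieties that are totally degenerate at a place of a function field. Yamaki then treated arbitrary degeneration. Call an abelian variety over $\Kb$ \emph{nowhere degenerate} if it has good reduction at all places. This property passes to products and quotients \cite[\S 1]{ST}, so $A$ has a largest nowhere degenerate abelian subvariety $\mm$. The main theorem of \cite{yamaki16}, Theorem~E there, is the following.

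\begin{IntroTheorem}[Corollary~\ref{cor:main}]\label{thm:B}
The geometric Bogomolov conjecture for $A$ is equivalent to the geometric Bogomolov conjecture for $\mm$.
\end{IntroTheorem}

The conjecture has since been proved. In characteristic zero this was done with the Betti map by Gao--Habegger \cite{GH} and Cantat--Gao--Habegger--Xie \cite{CGHX}. The proof of Xie--Yuan \cite{XY} works in all characteristics, and takes Theorem~\ref{thm:B} and its refinement in \cite{yamaki18} as input. The recent proof of Lin--Lu--Yap \cite{LLY} deals with places of degeneration by extending the analysis of canonical measures of Gubler and Yamaki.

We show that Theorem~\ref{thm:B} does not need that analysis. Say that $X$ \emph{generates} $A$ if it lies in no translate of a proper abelian subvariety. We prove the following form of Yamaki's result, from which Theorem~\ref{thm:B} follows by Poincar\'e's reducibility theorem.

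\begin{IntroTheorem}[Theorem~\ref{thm:core}]\label{thm:C}
Suppose that $A$ is generated by a closed subvariety with finite stabilizer and dense small points. Then $A$ is nowhere degenerate.
\end{IntroTheorem}

We also recover Theorems~F, 6.2 and 8.3 of \cite{yamaki16}. Beyond textbook facts, we use Raynaud's uniformization and the equidistribution theorem, with the canonical measure defined by Tate's limit. The original proof uses both. It needs in addition de Jong's alterations, skeletons, Mumford models, Gubler's explicit description of canonical measures \cite[\S 6]{gubler10}, and the theory of strict supports built in \cite[\S\S 2--5]{yamaki16}. None of these is used here.

\subsection{Idea of the proof}

Fix a place $v$, let $n$ be the torus rank of $A$ at $v$, and let $A_v$ be the Berkovich space of $A$. Uniformization attaches two things to a point $x \in A_v$: a point $\vb(x)$ of a real torus $\RR^n/\Lambda$, and the dimension $\beta(x)$ of the closure of its reduction in the abelian part. Let $X$ be a subvariety of dimension $d$ with dense small points, and let $\mu_X$ be its canonical measure. The definition of $\mu_X$ as a limit gives $\beta \geq d-n$ almost everywhere.

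The main point is the opposite inequality when $X$ generates $A$. In that case $X+\cdots+X=A$. By equidistribution, a convolution power of $\vb_*\mu_X$ is the Haar measure. Taking Fourier coefficients, we see that $\vb_*\mu_X$ is itself the Haar measure. So for almost every $x$ the $n$ coordinates of $\vb(x)$ are linearly independent in $\RR/\QQ$, and Abhyankar's inequality gives $\beta(x) \leq d-n$.

If $X$ also has finite stabilizer, then the difference map $A^N \to A^{N-1}$ is generically finite on $X^N$ for some $N$. The lower bound for the image of $X^N$ and the upper bound for the $N$ factors give
\[
Nd-(N-1)n \leq N(d-n),
\]
that is, $n=0$.

Several ingredients come from earlier work. Pushing limit measures forward by the addition map is Ullmo's idea \cite{ullmo}, and iterated sums of $X$ are central in \cite{XY}. The difference map is used as in \cite{zhang}, and \cite{gubler07,yamaki13,yamaki16} also end by comparing dimensions along it. Bilu \cite{bilu} tested limit measures against characters in the case of tori. The product formula in Lemma~\ref{lem:functorial}~(2) is known (cf.\ \cite{CL} and \cite[\S 4]{yamaki13}), as is the case $X=A$ of Proposition~\ref{prop:upper} \cite[Corollary~7.3]{gubler10}. The lower bound can also be read off from \cite[\S 6]{gubler10}. We prove these three facts directly. The convolution argument and its combination with Abhyankar's inequality are, as far as we know, new.

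\subsection{Organization}

Notation and elementary facts are collected in \S\ref{sec:prelim}. The function $\beta$ is introduced in \S\ref{sec:raynaud}, and the two bounds for it are proved in \S\ref{sec:measures}. Theorems~\ref{thm:B} and~\ref{thm:C} are proved in \S\ref{sec:main}. The application to curves is in \S\ref{sec:curves}.

\section{Preliminary}\label{sec:prelim}

\subsection{Convention and terminology}

Subvarieties are closed, irreducible and reduced. The stabilizer $G_X=\{a \mid a+X=X\}$ is given its reduced structure, and $G_X^{\circ}$ is its identity component. For a point $z$ of a scheme of finite type over a field, $\dim z$ is the dimension of the closure of $z$. It equals the transcendence degree of the residue field of $z$.

A \emph{place} $v$ of $\Kb$ is an absolute value extending $e^{-\operatorname{ord}_D}$ for a prime divisor $D$ of $\mathfrak{B}$. We write $\KK$ for the completion of $\Kb$ at $v$ and $\tilde{\KK}$ for its residue field. The field $\KK$ is algebraically closed, and $\log|\KK^{\times}|=\QQ$. For a projective variety $X$ over $\Kb$, the Berkovich space of $X_{\KK}$ is denoted by $X_v$. It is a compact Hausdorff space containing $X(\Kb)$. The completed residue field at a point $x$ is $\HH(x)$. Reduction maps are denoted by $\red$; under such a map, the preimage of a closed set is open \cite[\S 2.4]{berkovich}. All measures are Radon measures.

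\subsection{Small points}\label{sec:small}

For a homomorphism $\phi:A\to A'$ and even ample line bundles $L$, $L'$, we have $\hat{h}_{L'}\circ\phi \leq c\,\hat{h}_L$ as soon as $L^{c}\otimes\phi^*L'^{-1}$ is ample. Hence the property of having dense small points is independent of $L$ and passes to images under homomorphisms. It passes to products, as one sees using $L\boxtimes L'$, and therefore to sums. If $\phi$ is finite and $\phi(X)$ has dense small points, then so does $X$, as one sees using $L=\phi^*L'$. A single point has dense small points exactly when its height is zero. We use these remarks without further mention.

By the Lang--N\'eron theorem, a point of $A(\Kb)$ has height zero if and only if it is of the form $\psi(y)+\tau$, where $y$ is a $k$-point of an abelian variety $A_1$ over $k$, $\psi:(A_1)_{\Kb}\to A$ is a homomorphism, and $\tau$ is torsion \cite[Chapter~6, Theorem~5.4]{lang}.

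\begin{Remark}\label{rem:special}
It follows that the notion of special subvariety is unchanged if $\tau$ in \eqref{eq:special} is only required to have height zero. Indeed, one can replace $A_0$ by $A_0\times A_1$ and $Y$ by $Y\times\{y\}$.
\end{Remark}

\subsection{Sums and differences}

For $N\geq 2$, define
\[
\alpha : A^N \to A^{N-1},\qquad (x_1,\dots,x_N)\mapsto (x_2-x_1,\dots,x_N-x_{N-1}).
\]
The next lemma is standard; for (2) see \cite[Lemma~3.1]{zhang}.

\begin{Lemma}\label{lem:sumdiff}
Let $X$ be a subvariety of an abelian variety $A$ over an algebraically closed field.
\begin{enumerate}
\item If $X$ generates $A$, then $A$ is the sum of finitely many copies of $X$.
\item If $G_X$ is finite, then $\dim\alpha(X^N)=N\dim X$ for some $N\geq 2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) We may assume $0\in X$. The subvarieties $X\subset X+X\subset\cdots$ are eventually equal to one subvariety $S$, and $S+S=S$. For $x\in S$ we have $x+S=S$ by dimension, so $-x\in S$. Thus $S$ is an abelian subvariety containing $X$, and $S=A$.

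(2) The set $G_X$ is the intersection of the closed sets $X-x$, where $x$ runs over the closed points of $X$. Finitely many points $x_1,\dots,x_N$ suffice. The fiber of $\alpha|_{X^N}$ through $(x_1,\dots,x_N)$ consists of the points $(x_1+a,\dots,x_N+a)$ with $a\in G_X$. So $\alpha|_{X^N}$ has a non-empty finite fiber, and the claim follows.
\end{proof}

\section{Raynaud extension and the abelian dimension of a point}\label{sec:raynaud}

In this section and the next, $A$ is an abelian variety over $\Kb$ and $v$ is a fixed place.

\subsection{Uniformization and the valuation map}

We recall what we need from \cite[\S 1]{BL}; see also \cite[\S 6.5]{berkovich} and the beginning of \cite[\S 4]{gubler10}.

\begin{enumerate}
\item[(R1)] Let $F\subset\KK$ be the completion of a sufficiently large finite extension of $K$, with valuation ring $F^{\circ}$. Then $A$ is defined over $F$, and $A_F$ is the generic fiber of a semiabelian scheme $\cG$ over $F^{\circ}$. The special fiber $\tilde{G}$ over $\tilde{\KK}$ is an extension of an abelian variety $\tilde{B}$ by a torus. The dimension $n$ of this torus is the \emph{torus rank}. Good reduction at $v$ means $n=0$.

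\item[(R2)] There is an exact sequence of analytic groups
\[
1\longrightarrow (\GG_m^n)^{\an}\longrightarrow E\overset{q}{\longrightarrow} B^{\an}\longrightarrow 0,
\]
where $B$ is an abelian variety over $\KK$ with good reduction $\tilde{B}$. There is a homomorphism $p:E\to A_v$ which is a local isomorphism and identifies $A_v$ with the quotient of $E$ by a discrete subgroup $M\subset E(\KK)$. We put $\tilde{q}:=\red\circ q:E\to\tilde{B}$.

\item[(R3)] There is a continuous map $\val:E\to\RR^n$, given by $-\log|\cdot|$ of the torus coordinates in suitable local trivializations of $q$. In particular, the coordinates of $\val(e)$ lie in $\log|\HH(e)^{\times}|$. The map is additive: its pull-back by the group law is $\val\circ\pr_1+\val\circ\pr_2$. The group $\Lambda:=\val(M)\subset\QQ^n$ is a lattice of rank $n$. We write $\vb:A_v\to\RR^n/\Lambda$ for the induced map.

\item[(R4)] The subgroup $A^{\circ}:=\vb^{-1}(0)$ is the generic fiber over $\KK$ of the formal completion of $\cG$. The map $p$ identifies $\val^{-1}(0)$ with $A^{\circ}$, and on this subgroup $\tilde{q}$ is the composite $A^{\circ}\to\tilde{G}\to\tilde{B}$.
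\end{enumerate}
The data for $A^N$ are the $N$-th powers of those for $A$. In particular, $A^N$ has torus rank $Nn$.

\begin{Remark}\label{rem:torsion}
Every point of $\QQ^n/\Lambda$ is the image under $\vb$ of a torsion point of $A(\Kb)$. Indeed, such a point is the class of $\val(\lambda)/l$ with $\lambda\in M$ and $l\geq 1$. The group $E(\KK)$ is an extension of divisible groups, so $\lambda=le$ for some $e\in E(\KK)$. Then $p(e)$ is a torsion point with the required image.
\end{Remark}

\subsection{The abelian dimension}

Translating $e\in E$ by an element of $E(\KK)$ translates $\tilde{q}(e)$ by a closed point of $\tilde{B}$. Hence the following definition makes sense.

\begin{Definition}
The \emph{abelian dimension} of $x\in A_v$ is $\beta(x):=\dim\tilde{q}(e)$, where $e\in E$ is any point with $p(e)=x$.
\end{Definition}

We use the same letter for this function on the powers of $A$.

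\begin{Lemma}\label{lem:beta}
\leavevmode
\begin{enumerate}
\item For every integer $c$, the set $\{x\in A_v\mid\beta(x)\geq c\}$ is closed.
\item We have $\beta([m]x+a)=\beta(x)$ for $m\geq 1$ and $a\in A(\KK)$.
\item We have $\beta(\alpha(z))\leq\sum_{i=1}^N\beta(\pr_i(z))$ for $z\in(A^N)_v$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Let $x=p(e)$, and let $V$ be the closure of $\tilde{q}(e)$. Then $\tilde{q}^{-1}(V)$ is open. Its image under $p$ is a neighborhood of $x$ on which $\beta\leq\dim V=\beta(x)$.

(2) The map $x\mapsto[m]x+a$ lifts to $E$. On $\tilde{B}$ it induces $[m]$ followed by a translation, which is a finite morphism.

(3) Lift $z$ to $e\in E^N$. The point $\tilde{q}(e)\in\tilde{B}^N$ lies in the product of the closures of its $N$ projections, so $\beta(z)\leq\sum_i\beta(\pr_i(z))$. The difference maps of $A$, $E$ and $\tilde{B}$ commute with $p$ and $\tilde{q}$, so $\beta(\alpha(z))\leq\beta(z)$.
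\end{proof}

For $x\in A_v$, let $\rho(x)$ be the dimension of the $\QQ$-subspace of $\RR/\QQ$ spanned by the coordinates of $\vb(x)$. This is well defined because $\Lambda\subset\QQ^n$. Let $t(x)$ be the transcendence degree over $\tilde{\KK}$ of the residue field of $\HH(x)$.

If $p(e)=x$, then $\HH(e)=\HH(x)$. Hence $\beta(x)\leq t(x)$, and by (R3) $\rho(x)$ is at most the rational rank of $|\HH(x)^{\times}|/|\KK^{\times}|$. If $x\in X_v$ for a subvariety $X$, then $\HH(x)$ is the completion of an extension of $\KK$ of transcendence degree at most $\dim X$. Abhyankar's inequality \cite[Chapter~VI, \S 10.3]{bourbaki} says that this transcendence degree is at least the rational rank plus $t(x)$. Thus
\begin{equation}\label{eq:abhyankar}
\rho(x)+\beta(x)\ \leq\ \rho(x)+t(x)\ \leq\ \dim X\qquad\text{for all } x\in X_v .
\end{equation}

\subsection{A morphism to projective space compatible with reduction}

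Let $L_0$ be an even ample line bundle on $A$ with a non-zero section $s$, and put $L:=L_0^{\otimes 2}$. Take $F$ so large that these are defined over $F$. The proof below is the classical proof that $L$ has no base points, carried out over $F^{\circ}$; compare \cite[Chapitre~VI]{MB}.

\begin{Lemma}\label{lem:sigma}
There is a morphism $\sigma:A_F\to\PP^r_F$ with $\sigma^*\OO(1)\cong L$ and with the following property. For every torsion point $\tau$, after a finite extension of $F$, the morphism $g\mapsto\sigma(\tau+g)$ extends to a morphism $\cG\to\PP^r_{F^{\circ}}$.
\end{Lemma}

\begin{proof}
The schemes $\cG$ and $\cG\times\cG$ are smooth over $F^{\circ}$ with geometrically irreducible fibers. In particular they are regular, and $L$ extends to a line bundle $\cL$ on $\cG$. The order of vanishing along the special fiber defines a norm on $H^0(A_F,L)$ with unit ball $H^0(\cG,\cL)$. As $F$ is complete and discretely valued, this ball has an $F^{\circ}$-basis $\theta_0,\dots,\theta_r$, which is also an $F$-basis of $H^0(A_F,L)$.

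Write $\add(x,y)=x+y$ and $\sub(x,y)=x-y$. Since $L_0$ is even, the theorem of the cube gives an isomorphism $\add^*L_0\otimes\sub^*L_0\cong L\boxtimes L$. We define $\sigma_j\in H^0(A_F,L)$ by
\[
s(x+y)\,s(x-y)=\sum_{j=0}^r\sigma_j(x)\,\theta_j(y).
\]

Now fix $\tau$, and extend $F$ so that $\tau$ is rational. By flat base change, the $\theta_j$ remain a basis of $H^0(\cG,\cL)$. Put $s'(g):=s(\tau+g)$, and let $\cM$ be the line bundle on $\cG$ attached to the closure of the divisor of $s'$. Then $s'$ is a section of $\cM$ which vanishes identically on neither fiber.

Translating the first variable by $\tau$, we get an isomorphism $\add^*\cM\otimes\sub^*\cM\cong\cM^{\otimes2}\boxtimes\cL$ on the generic fiber of $\cG\times\cG$. Its divisor is a multiple of the special fiber, so it extends to an isomorphism over $\cG\times\cG$ after multiplication by some $c\in F^{\times}$. Therefore
\[
s'(g+y)\,s'(g-y)=\sum_{j=0}^r c\,\sigma_j(\tau+g)\,\theta_j(y)
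\]
is an element of
\[
H^0(\cG\times\cG,\cM^{\otimes2}\boxtimes\cL)=H^0(\cG,\cM^{\otimes2})\otimes_{F^{\circ}}H^0(\cG,\cL).
\]
Hence each $c\,\sigma_j(\tau+\cdot)$ is a section of $\cM^{\otimes2}$ over $\cG$.

These sections have no common zero. Indeed, for a geometric point $g$ of $\cG$, we have $s'(g+y)s'(g-y)\neq0$ for general $y$ in the geometric fiber containing $g$. It follows that $\sigma:=(\sigma_0:\dots:\sigma_r)$ is a morphism with the required properties.
\end{proof}

\section{Canonical measures and the abelian dimension}\label{sec:measures}

In this section we show that $\beta=\dim X-n$ almost everywhere for the canonical measure of a generating subvariety $X$ with dense small points.

\subsection{Canonical measures and equidistribution}

Let $X\subset A$ be a subvariety of dimension $d$, and let $L$ be even and ample. The \emph{canonical measure} $\mu_{X,L}$ is the probability measure $c_1(\overline{L}|_X)^{\wedge d}/\deg_LX$ on $X_v$ of Chambert-Loir \cite{CL}, where $\overline{L}$ carries a canonical metric. We also regard it as a measure on $A_v$.

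We recall its construction when $L=\sigma^*\OO(1)$ for a morphism $\sigma:A_F\to\PP^r_F$; see \cite[Example~3.7 and Proposition~3.8]{gubler10}. For $m\geq1$, take a formal model of $X_v$ with reduced special fiber on which $\sigma\circ[m]$ extends to a morphism $\varphi_m$ to formal projective space. For each irreducible component $W$ of the special fiber, let $\xi_W\in X_v$ be the point that reduces to the generic point of $W$. Then $\mu_{X,L}$ is the weak limit of the measures
\begin{equation}\label{eq:tate}
\mu_m:=\frac{1}{m^{2d}\deg_LX}\sum_W\deg_{\varphi_m^*\OO(1)}(W)\,\delta_{\xi_W}.
\end{equation}

Let $K'$ be a finite extension of $K$ over which $A$, $L$ and $X$ are defined. For $x\in X(\Kb)$, let $O(x)$ be its orbit under $\Aut(\Kb/K')$, and let $\delta_{O(x)}$ be the uniform probability measure on $O(x)$. A net $(x_i)$ in $X(\Kb)$ is \emph{generic} if it is eventually in each dense open subset, and \emph{small} if $\hat{h}_L(x_i)\to0$. If $X$ has dense small points, it has a small generic net, indexed by the pairs $(U,\epsilon)$ with $U\subset X$ dense open and $\epsilon>0$.

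\begin{Theorem}[Theorem~1.1 in \cite{gubler08}]\label{thm:equi}
For every small generic net $(x_i)$ in $X(\Kb)$, the measures $\delta_{O(x_i)}$ converge weakly to $\mu_{X,L}$.
\end{Theorem}

The hypothesis in \cite{gubler08} is that $\hat{h}_L(x_i)$ tends to the normalized height of $X$. That height is zero when $X$ has dense small points \cite[Corollary~4.4]{gubler07}.

\begin{Lemma}\label{lem:functorial}
Let $X\subset A$ and $X'\subset A'$ be subvarieties with dense small points.
\begin{enumerate}
\item The measure $\mu_X:=\mu_{X,L}$ does not depend on $L$, and $\phi_*\mu_X=\mu_{\phi(X)}$ for every homomorphism $\phi:A\to A'$.
\item For continuous functions $f:X_v\to\CC$ and $f':X'_v\to\CC$, we have
\[
\int(f\circ\pr_1)(f'\circ\pr_2)\,d\mu_{X\times X'}=\int f\,d\mu_X\int f'\,d\mu_{X'} .
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $L'$ be even and ample on $A'$, and choose $K'$ so that all the data are defined over it.

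(1) Let $(x_i)$ be a small generic net in $X$. Then $(\phi(x_i))$ is a small generic net in $\phi(X)$, and $\phi_*\delta_{O(x_i)}=\delta_{O(\phi(x_i))}$. Theorem~\ref{thm:equi} gives $\phi_*\mu_{X,L}=\mu_{\phi(X),L'}$. The case $\phi=\mathrm{id}$ shows the independence of $L$.

(2) Put $h:=(f\circ\pr_1)(f'\circ\pr_2)$ and fix $\eta>0$. There are $\epsilon>0$ and a dense open subset $U\subset X\times X'$ such that
\begin{equation}\label{eq:orbit}
\left|\int h\,d\delta_{O(z)}-\int h\,d\mu_{X\times X'}\right|\leq\eta
\quad\text{for all $z\in U(\Kb)$ with $\hat{h}_{L\boxtimes L'}(z)\leq2\epsilon$.}
\end{equation}
Otherwise, one exception for each pair $(U,\epsilon)$ would give a small generic net contradicting Theorem~\ref{thm:equi}. Intersecting $U$ with its finitely many conjugates, we may assume that it is stable under $\Aut(\Kb/K')$.

By Theorem~\ref{thm:equi}, there is a point $x\in X(\epsilon;L)$ in the dense open set $\pr_1(U)$ such that $\int f\,d\delta_{O(x)}$ is within $\eta$ of $\int f\,d\mu_X$. The points $x'$ with $O(x)\times\{x'\}\subset U$ form a dense open subset of $X'$, stable under $\Aut(\Kb/K')$. In this subset choose $x'\in X'(\epsilon;L')$ such that $\int f'\,d\delta_{O(x')}$ is within $\eta$ of $\int f'\,d\mu_{X'}$.

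The set $O(x)\times O(x')$ is a disjoint union of orbits to which \eqref{eq:orbit} applies. So the average of $h$ over this set is within $\eta$ of $\int h\,d\mu_{X\times X'}$. That average equals $\int f\,d\delta_{O(x)}\int f'\,d\delta_{O(x')}$. Letting $\eta\to0$ proves (2).
\end{proof}

\subsection{The lower bound}

\begin{Proposition}\label{prop:lower}
Let $X\subset A$ be a subvariety of dimension $d$ with dense small points. Then $\beta\geq d-n$ holds $\mu_X$-almost everywhere.
\end{Proposition}

\begin{proof}
We compute $\mu_X$ by \eqref{eq:tate}, with $\sigma$ as in Lemma~\ref{lem:sigma}. The set $\{\beta\geq d-n\}$ is closed by Lemma~\ref{lem:beta}~(1). It therefore suffices to show that it contains each point $\xi_W$ with non-zero coefficient in some $\mu_m$.

For such a point, $\varphi_m$ is generically finite on $W$. Thus $x:=[m]\xi_W$ satisfies
\[
\dim\red(\sigma(x))=d .
\]
The residue field of $\red(\sigma(x))$ embeds in that of $\HH(x)$, so $t(x)\geq d$. Now \eqref{eq:abhyankar}, applied to the $d$-dimensional subvariety $[m]X$, gives $\rho(x)=0$. This means $\vb(x)\in\QQ^n/\Lambda$. By Remark~\ref{rem:torsion}, we can write $x=\tau+g$ with $\tau$ torsion and $g\in A^{\circ}$.

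By Lemma~\ref{lem:sigma}, $\red(\sigma(x))$ is the image of $\red(g)\in\tilde{G}$ under a morphism $\tilde{G}\to\PP^r_{\tilde{\KK}}$. Hence $\dim\red(g)\geq d$. The fibers of $\tilde{G}\to\tilde{B}$ have dimension $n$, so $\beta(g)\geq d-n$ by (R4). Finally, $\beta(\xi_W)=\beta(g)$ by Lemma~\ref{lem:beta}~(2).
\end{proof}

\subsection{Fourier coefficients and the upper bound}

\begin{Proposition}\label{prop:upper}
Let $X\subset A$ be a subvariety of dimension $d$ which has dense small points and generates $A$. Then $\vb_*\mu_X$ is the Haar probability measure on $\RR^n/\Lambda$, and $\beta\leq d-n$ holds $\mu_X$-almost everywhere.
\end{Proposition}

\begin{proof}
Let $\chi$ be a non-trivial character of $\RR^n/\Lambda$. For a subvariety $Z\subset A$ with dense small points, put
\[
c(Z):=\int\chi\circ\vb\ d\mu_Z .
\]
Apply Lemma~\ref{lem:functorial}~(1) to the addition map on $Z\times Z'$, and then use the additivity of $\vb$ and Lemma~\ref{lem:functorial}~(2). This gives
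\[
c(Z+Z')=c(Z)\,c(Z').
\]
By Remark~\ref{rem:torsion}, there is a torsion point $\tau$ with $c(\{\tau\})=\chi(\vb(\tau))\neq1$. Since $A+\tau=A$, we get $c(A)=0$. By Lemma~\ref{lem:sumdiff}~(1), $A$ is the sum of $l$ copies of $X$ for some $l\geq 1$. Hence $c(X)^l=c(A)=0$.

Thus all non-trivial Fourier coefficients of the probability measure $\vb_*\mu_X$ vanish, and it is the Haar measure. The points of $\RR^n$ whose coordinates are linearly dependent in $\RR/\QQ$ lie on countably many affine hyperplanes. So $\rho=n$ holds $\mu_X$-almost everywhere, and \eqref{eq:abhyankar} gives the bound.
\end{proof}

\begin{Remark}
If $A$ is totally degenerate at $v$, that is, if $n=\dim A$, then Proposition~\ref{prop:upper} already forces $X=A$. This is the essential case of Gubler's theorem \cite{gubler07}.
\end{Remark}

\section{Main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:C}}

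\begin{Theorem}\label{thm:core}
Let $A$ be an abelian variety over $\Kb$. Let $X\subset A$ be a subvariety which generates $A$, has finite stabilizer, and has dense small points. Then $A$ is nowhere degenerate.
\end{Theorem}

\begin{proof}
Let $v$ be a place, let $n$ be the torus rank of $A$ at $v$, and put $d:=\dim X$. By Lemma~\ref{lem:sumdiff}~(2), choose $N$ such that $Y:=\alpha(X^N)\subset A^{N-1}$ has dimension $Nd$. Both $X^N$ and $Y$ have dense small points. By Lemma~\ref{lem:functorial}~(1),
\[
\alpha_*\mu_{X^N}=\mu_Y,\qquad(\pr_i)_*\mu_{X^N}=\mu_X\quad(1\leq i\leq N).
\]
Apply Proposition~\ref{prop:lower} to $Y$ and Proposition~\ref{prop:upper} to $X$. Together with Lemma~\ref{lem:beta}~(3), they show that $\mu_{X^N}$-almost every point $z$ satisfies
\[
Nd-(N-1)n\ \leq\ \beta(\alpha(z))\ \leq\ \sum_{i=1}^N\beta(\pr_i(z))\ \leq\ N(d-n).
\]
Hence $n=0$.
\end{proof}

\subsection{Reduction to the nowhere degenerate case}

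Let $A$ be any abelian variety over $\Kb$, and let $\mm$ be its largest nowhere degenerate abelian subvariety. We use Poincar\'e's reducibility theorem in the following form: every quotient map $A\to A/G$ by an abelian subvariety restricts to an isogeny on some abelian subvariety of $A$ \cite[\S 19, Theorem~1]{mumford}.

\begin{Theorem}\label{thm:structure}
Let $X\subset A$ be a subvariety with dense small points. Then
\[
X=G_X^{\circ}+X'+a,
\]
where $a$ is a point of height zero and $X'$ is a subvariety of $\mm$ with finite stabilizer and dense small points.
\end{Theorem}

\begin{proof}
Put $G:=G_X^{\circ}$, and choose an abelian subvariety $A_1\subset A$ such that $\pi:A_1\to A/G$ is an isogeny. Let $X_1$ be an irreducible component of $\pi^{-1}(X/G)$ that maps onto $X/G$. Then $X=G+X_1$, and $X_1$ has dense small points because $\pi$ is finite. The stabilizer of $X_1$ lies in $A_1\cap G_X$, so it is finite.

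Let $C$ be the smallest abelian subvariety containing $X_1-X_1$. The image of $X_1$ in $A/C$ is a point with dense small points, that is, a point of height zero. Lift it to a point $a$ of an abelian subvariety of $A$ that maps isogenously onto $A/C$. Then $a$ has height zero.

The subvariety $X':=X_1-a$ lies in $C$, generates $C$, has finite stabilizer, and has dense small points. By Theorem~\ref{thm:core}, $C$ is nowhere degenerate. Hence $X'\subset C\subset\mm$.
\end{proof}

\begin{Corollary}[Theorem~\ref{thm:B}]\label{cor:main}
The geometric Bogomolov conjecture for $A$ is equivalent to the geometric Bogomolov conjecture for $\mm$.
\end{Corollary}

\begin{proof}
Assume the conjecture for $\mm$, and let $X\subset A$ have dense small points. Write $X=G_X^{\circ}+X'+a$ as in Theorem~\ref{thm:structure}. By assumption, $X'=A'+\phi(Y_{\Kb})+\tau$ as in \eqref{eq:special}. Then
\[
X=(G_X^{\circ}+A')+\phi(Y_{\Kb})+(\tau+a),
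\]
and $X$ is special by Remark~\ref{rem:special}.

Conversely, assume the conjecture for $A$, and let $X\subset\mm$ have dense small points. Then $X=A'+\phi(Y_{\Kb})+\tau$ in $A$, as in \eqref{eq:special}. Choose $y\in Y(k)$, and put $Y':=Y-y$ and $a:=\phi(y)+\tau$. Then
\[
X=A'+\phi(Y'_{\Kb})+a,
\]
and $a$ is a point of $X\subset\mm$ of height zero. Both $A'$ and $\phi(Y'_{\Kb})$ lie in $X-a\subset\mm$. Replace $A_0$ by its smallest abelian subvariety containing $Y'$. By Lemma~\ref{lem:sumdiff}~(1), $A_0$ is then a sum of copies of $Y'$, so $\phi$ takes values in $\mm$. By Remark~\ref{rem:special}, $X$ is a special subvariety of $\mm$.
\end{proof}

Theorem~F of \cite{yamaki16} follows as well.

\begin{Corollary}
If $\dim\mm\leq1$, then every subvariety of $A$ with dense small points is the translate of an abelian subvariety by a point of height zero. In particular, it is special.
\end{Corollary}

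\begin{proof}
A subvariety of $\mm$ with finite stabilizer is a point. So $X'$ in Theorem~\ref{thm:structure} is a point, and its height is zero.
\end{proof}

\begin{Remark}
Let $X$ have dense small points. By Theorem~\ref{thm:structure}, $X/G_X$ lies in a translate of the image of $\mm$ in $A/G_X$. Valuation maps are compatible with homomorphisms, and $\mm$ has torus rank zero everywhere. Hence $\vb((X/G_X)_v)$ is a single point for every $v$. This is the tropical triviality asserted in \cite[Theorem~6.2]{yamaki16}.
\end{Remark}

\section{Application to curves}\label{sec:curves}

We finish by deducing \cite[Theorem~8.3]{yamaki16}. Let $C$ be a smooth projective curve of genus at least $2$ over $\Kb$, and let $J$ be its Jacobian. A divisor $D$ of degree $1$ gives an embedding $j_D:C\to J$, $x\mapsto[x-D]$. The curve is of compact type at a place exactly when $J$ has good reduction there \cite[Chapter~9]{BLR}.

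\begin{Theorem}
Assume that $C$ fails to be of compact type at some place. Let $L$ be an even ample line bundle on $J$. Then for every $D$ of degree $1$ and every $P\in J(\Kb)$, there is an $\epsilon>0$ such that only finitely many $x\in C(\Kb)$ satisfy $\hat{h}_L(j_D(x)-P)\leq\epsilon$.
\end{Theorem}

\begin{proof}
The curve $X:=j_D(C)-P$ generates $J$. Its stabilizer is finite, since otherwise $X$ would be a translate of an elliptic curve. As $J$ is degenerate at some place, Theorem~\ref{thm:core} shows that $X(\epsilon;L)$ is not dense in $X$ for some $\epsilon>0$. That set is therefore finite.
\end{proof}

\end{document}
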